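# A short proof that approximate deconvolution models converge to the filtered Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli and Lewandowski proved that solutions of the Stolz–Adams deconvolution model converge, along a subsequence, to a filtered Leray–Hopf solution as the order of deconvolution tends to infinity. We give a short proof. It extracts one weak limit, that of the nonlinear term in $L^2$, and reads the rest from Duhamel's formula and the energy identity. The same argument constructs the solutions of the model. It gives convergence in norm of both velocity and pressure, and it also applies to the Gaussian filter.

## 1. The result

### Setting

Fix $\nu,\alpha>0$ and $0<T\le\infty$, and put $J=[0,T]\cap\mathbb R$. We work on $\mathbb T=\mathbb R^3/2\pi\mathbb Z^3$ with normalized measure. Other periods reduce to this one by rescaling.

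Let $V^s$ be the space of real, divergence-free, mean-zero fields with
$$\|y\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat y(k)|^2<\infty .$$
We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm and $L^pY$ for $L^p(0,T;Y)$. As in [1], the data are
$$u_0\in V^0,\qquad f\in L^2V^{-1}.$$
A gradient part in $f$ would only add one fixed function to all the pressures below. Put
$$A=I-\alpha^2\Delta,\qquad G=A^{-1},\qquad D_N=\sum_{j=0}^N(I-G)^j,\qquad B(y)=G\,\nabla\cdot(y\otimes y).$$
For a Fourier multiplier $D$, consider the system
$$\partial_tw-\nu\Delta w+\nabla q=Gf-B(Dw),\qquad \nabla\cdot w=0,\qquad w(0)=Gu_0. \tag{$M_D$}$$
For $D=D_N$ this is the approximate deconvolution model of Stolz and Adams [11]. For $D=A$ it is the filtered Navier–Stokes system.

Let $X$ be the space of pairs $(w,q)$ with
$$w\in C_b(J;V^1)\cap L^2V^2,\qquad \partial_tw\in L^2V^0,\qquad q\in L^2H^1,\qquad \int_{\mathbb T}q=0,$$
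normed by the sum of these four norms. Here $C_b$ denotes bounded continuous functions. A *solution* of $(M_D)$ is a pair in $X$, with $Dw\in L^2L^2$, that satisfies $(M_D)$ in distributions. For $D=D_N$ these are the "regular weak solutions" of [1].

### Previous results

Dunca and Epshteyn [4] proved existence and uniqueness for fixed $N$, and Stanculescu [10] treated more general filters.

Berselli and Lewandowski [1, Theorem 1.1] proved that a subsequence of $(w_N,q_N)$ converges to a distributional solution $(w,q)$ of $(M_A)$ in the following sense:

- $w_N\to w$ weakly in $L^2H^2$, weakly-$*$ in $L^\infty H^1$, and strongly in $L^pH^1$ for $1\le p<\infty$;
- $q_N\to q$ weakly in $L^2H^1\cap L^{5/3}W^{2,5/3}$.

Their limit satisfies, in distributions,
$$\tfrac12\tfrac{d}{dt}\|Aw\|^2+\nu\|\nabla Aw\|^2\le\langle f,Aw\rangle. \tag{1}$$

See [9] for an exposition and [2, 3] for extensions to coupled systems. Under the extra hypothesis $Aw\in L^4H^1$, Dunca and Lewandowski [5] obtained the rate $N^{-1/4}$ in $L^\infty H^1\cap L^2H^2$.

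The simplest earlier proof I know is that of [1]. It establishes two tables of a priori bounds, including bounds on $\partial_tw_N$ and $\partial_tD_Nw_N$. It applies Aubin–Lions compactness to the Galerkin approximations, to $w_N$, and to $D_Nw_N$. It then identifies the separately extracted limits.

### What is proved here

**Theorem 1.** *For each $N$, the system $(M_{D_N})$ has exactly one solution $(w_N,q_N)$. There are a subsequence and a solution $(w,q)$ of $(M_A)$ such that:*

*(a) $(w_N,q_N)\to(w,q)$ in the norm of $X$.*

*(b) $w_N-w\to0$ in $L^pH^1$ for every $1\le p\le\infty$.*

*(c) $q_N\to q$ weakly in $L^{5/3}W^{2,5/3}$.*

*(d) The field $u=Aw$ belongs to $L^\infty V^0\cap L^2V^1$. For every $t\in J$ and every nonnegative $\phi\in C^1([0,t])$,*
$$\tfrac12\phi(t)\|u(t)\|^2+\nu\int_0^t\phi\|\nabla u\|^2\le\tfrac12\phi(0)\|u_0\|^2+\int_0^t\Big(\tfrac12\phi'\|u\|^2+\phi\langle f,u\rangle\Big).$$

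Taking $\phi\in C_c^\infty(0,T)$ in (d) gives (1), so Theorem 1 contains the theorem of [1]. Part (a) is stronger. The convergences in $L^2H^2$, in $L^\infty H^1$ and, for the pressure, in $L^2H^1$ hold in norm, with no regularity hypothesis.

The main contribution is the proof. We take a weak limit of the nonlinear term and *define* $(w,q)$ by solving a linear Stokes problem. Every Fourier coefficient of $w_N$ then converges at every time, so $D_Nw_N$ can only converge to $Aw$. This removes the estimate for $\partial_tD_Nw_N$, the Aubin–Lions lemma, and the separate identification of limits. The same proposition yields existence for fixed $N$.

The only compactness theorem used is weak compactness of bounded sets in Hilbert space. We also use the Sobolev embedding $H^1\subset L^6$ and, for (c) alone, the $L^r$ regularity of the Laplacian, which [1] needs as well. No result of [1] is assumed.

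Several ideas are borrowed. The energy identity goes back to [4]. Its form uniform in $N$, and the $L^2$ bound on the nonlinear term, are from [1]. Taking a limit of the quadratic term first, and deducing convergence at every time from the equation, is an idea of Leray [8, Ch. V]. The splitting into low and high modes follows Hopf [7].

## 2. Three elementary lemmas

Let $a(k)=1+\alpha^2|k|^2$ be the symbol of $A$. Call a multiplier $D$ *admissible* if its symbol $d$ is even and $0\le d\le a$. Call it *bounded* if $\sup d<\infty$. Summing the geometric series, the symbol of $D_N$ is
$$d_N=a\big(1-(1-1/a)^{N+1}\big),\quad\text{so}\quad 0<d_N\le\min(a,N+1)\quad\text{and}\quad d_N(k)\to a(k). \tag{2}$$
Constants $C$ depend only on $\nu$ and $a$.

**Lemma 2 (Stokes problem).** *Let $w_0\in V^1$, and let $g\in L^2L^2$ have zero spatial mean. The problem*
$$\partial_tw-\nu\Delta w+\nabla q=g,\qquad \nabla\cdot w=0,\qquad w(0)=w_0$$
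*has exactly one solution in $X$. With $P_k$ the orthogonal projection onto $k^\perp$, it is*
$$\hat w(t,k)=e^{-\nu|k|^2t}\hat w_0(k)+\int_0^te^{-\nu|k|^2(t-s)}P_k\hat g(s,k)\,ds,\qquad q=\Delta^{-1}\nabla\cdot g. \tag{3}$$
*It satisfies $\|(w,q)\|_X\le C(\|w_0\|_1+\|g\|_{L^2L^2})$. If $w_0=0$, then also $\|w\|_{L^1V^1}\le C\|g\|_{L^1L^2}$.*

*Proof.* In Fourier variables the equations read
$$\partial_t\hat w+\nu|k|^2\hat w=P_k\hat g,\qquad ik\,\hat q=(I-P_k)\hat g. \tag{4}$$
Their only solution with $\hat w(0)=\hat w_0$ is (3). Adding the squared moduli of the two equations gives
$$|\partial_t\hat w|^2+\nu^2|k|^4|\hat w|^2+|k|^2|\hat q|^2+\nu|k|^2\,\partial_t|\hat w|^2=|\hat g|^2 .$$
Integrate over $(0,t)$, take the supremum in $t$, and sum over $k$. This gives the bound in $X$. It also gives $\sum_k|k|^2\sup_t|\hat w|^2<\infty$. Hence the Fourier series of $w$ converges in $V^1$ uniformly in $t$, and $w$ is continuous.

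If $w_0=0$, then (3) gives $\|w(t)\|_1\le\int_0^t\kappa(t-s)\|g(s)\|\,ds$, where
$$\kappa(t)=\sup_{|k|\ge1}|k|e^{-\nu|k|^2t}\le(\nu t)^{-1/2}e^{-\nu t/2}.$$
Since $\kappa\in L^1(0,\infty)$, the last bound follows. ∎

The $L^1$ bound is needed only when $T=\infty$.

**Lemma 3 (nonlinear term).** *For $y,z\in V^1$,*
$$\|B(y)-B(z)\|\le C\|y-z\|\big(\|y\|_{L^3}+\|z\|_{L^3}\big),\qquad \|y\|_{L^3}^2\le C\|y\|\,\|\nabla y\|\le C\|\nabla y\|^2 .$$

*Proof.* For smooth $\psi$, Sobolev's inequality gives $\|\nabla G\psi\|_{L^6}\le C\|\nabla^2G\psi\|\le C\|\psi\|$. Also
$$|\langle B(y)-B(z),\psi\rangle|\le\int_{\mathbb T}|y-z|\,(|y|+|z|)\,|\nabla G\psi| .$$
Hölder's inequality with exponents $2,3,6$ proves the first claim. The second follows from $\|y\|_{L^3}^2\le\|y\|\,\|y\|_{L^6}$ and $\|y\|\le\|\nabla y\|$. ∎

To state the energy bound, put
$$M=\|u_0\|^2+\frac1\nu\int_0^T\|f\|_{-1}^2,\qquad m(t)=e^{-\nu t}\|u_0\|^2+\frac1\nu\int_0^te^{-\nu(t-s)}\|f(s)\|_{-1}^2\,ds .$$
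Then $m\le M$ and $\int_0^Tm\le M/\nu$. Neither $M$ nor $m$ depends on $D$.

**Lemma 4 (energy).** *Let $D$ be admissible and bounded, and let $(w,q)$ solve $(M_D)$. Put $u=Dw$ and $v=(AD)^{1/2}w$. Then $\|v(0)\|\le\|u_0\|$, and for $t\in J$,*
$$\tfrac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2=\tfrac12\|v(0)\|^2+\int_0^t\langle f,u\rangle. \tag{5}$$
*Both $z=u$ and $z=v$ satisfy*
$$\|z(t)\|^2\le m(t)\quad(t\in J),\qquad \nu\int_0^T\|\nabla z\|^2\le M. \tag{6}$$

*Proof.* Since $d\le\sqrt{ad}\le a$, we have $|\hat u|\le|\hat v|$ and $|\hat v(0)|\le|\hat u_0|$.

Since $D$ is bounded, $u\in L^\infty V^1\cap L^2V^1\subset L^4L^4$. Therefore $h=f-\nabla\cdot(u\otimes u)$ lies in $L^2H^{-1}$, and (4) holds with $g=Gh\in L^2L^2$. Multiply the first equation in (4) by $a\overline{\hat u}=ad\,\overline{\hat w}$ and take real parts. As $P_k\hat u=\hat u$, this gives
$$\tfrac12\partial_t|\hat v|^2+\nu|k|^2|\hat v|^2=\operatorname{Re}\big(\hat h\cdot\overline{\hat u}\big).$$
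Integrate over $(0,t)$ and sum over $k$. The right side converges absolutely, because $h\in L^2H^{-1}$ and $u\in L^2V^1$. We obtain (5), since
$$\langle h-f,u\rangle=\tfrac12\int_{\mathbb T}u\cdot\nabla|u|^2=0 .$$

Finally, $2\langle f,u\rangle\le\nu^{-1}\|f\|_{-1}^2+\nu\|\nabla v\|^2$, so
$$\tfrac d{dt}\|v\|^2+\nu\|\nabla v\|^2\le\nu^{-1}\|f\|_{-1}^2 .$$
Integration gives the second bound in (6) for $v$. Gronwall's lemma and $\|v\|\le\|\nabla v\|$ give the first. Both bounds pass to $u$, because $|\hat u|\le|\hat v|$. ∎

## 3. Passing to the limit

**Proposition 5.** *Let each $D_n$ be admissible and bounded, and let $(w_n,q_n)$ solve $(M_{D_n})$. Suppose that $d_n(k)\to d(k)$ for every $k$, and let $D$ have symbol $d$. Then a subsequence converges in $X$ to a solution $(w,q)$ of $(M_D)$, with*
$$w_n-w\to0\ \text{ in }L^1V^1,\qquad D_nw_n\to Dw\ \text{ in }L^2L^2 .$$
*The fields $u=Dw$ and $v=(AD)^{1/2}w$ satisfy (6). For $t\in J$ and $0\le\phi\in C^1([0,t])$,*
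$$\tfrac12\phi(t)\|v(t)\|^2+\nu\int_0^t\phi\|\nabla v\|^2\le\tfrac12\phi(0)\|u_0\|^2+\int_0^t\Big(\tfrac12\phi'\|v\|^2+\phi\langle f,u\rangle\Big). \tag{7}$$

*Proof.* Put $u_n=D_nw_n$ and $v_n=(AD_n)^{1/2}w_n$.

**Step 1: each mode converges.** By Lemma 3, $\|B(u_n)\|\le C\|u_n\|\,\|\nabla u_n\|$. By (6), $B(u_n)$ is therefore bounded in $L^2L^2$. Pass to a subsequence with
$$B(u_n)\rightharpoonup b\quad\text{weakly in }L^2L^2 .$$
Let $(w,q)\in X$ solve the Stokes problem with force $Gf-b$ and initial value $Gu_0$. By (3), for every $t\in J$ and $k\neq0$,
$$\hat w_n(t,k)-\hat w(t,k)=\int_0^te^{-\nu|k|^2(t-s)}P_k\big(\hat b-\widehat{B(u_n)}\big)(s,k)\,ds\longrightarrow0 .$$
Indeed, each component of the integral pairs $b-B(u_n)$ with a fixed element of $L^2L^2$.

Define $u$ and $v$ by $\hat u=d\,\hat w$ and $\hat v=\sqrt{ad}\,\hat w$. Then $\hat u_n\to\hat u$ and $\hat v_n\to\hat v$ at every $(t,k)$. By Fatou's lemma, $u$ and $v$ satisfy (6).

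**Step 2: $u_n\to u$ and $v_n\to v$ in $L^2L^2$.** The second bound in (6) gives, for every $K\ge1$,
$$\int_0^T\|u_n-u\|^2\le\sum_{0<|k|\le K}\int_0^T|\hat u_n-\hat u|^2\,dt+\frac{4M}{\nu K^2}.$$
Each integrand in the finite sum tends to $0$ and is at most $4m(t)$. By dominated convergence the sum tends to $0$. Now let $K\to\infty$. The same argument applies to $v_n$.

**Step 3: the nonlinear term converges in norm.** By Lemma 3,
$$\|B(u_n)-B(u)\|\le Ce_n\beta_n,\qquad e_n=\|u_n-u\|,\qquad \beta_n=\|u_n\|_{L^3}+\|u\|_{L^3}.$$
We have $e_n\to0$ in $L^2(0,T)$. Since $e_n\le2\sqrt M$, also $e_n\to0$ in $L^4(0,T)$. By Lemma 3 and (6), $\beta_n$ is bounded in $L^2(0,T)$ and in $L^4(0,T)$. Hence
$$B(u_n)\to B(u)\quad\text{in }L^1L^2\text{ and in }L^2L^2 .$$
Thus $b=B(Dw)$, and $(w,q)$ solves $(M_D)$.

The difference $(w_n-w,q_n-q)$ solves the Stokes problem with zero initial value and force $B(u)-B(u_n)$. By Lemma 2 it tends to $0$ in $X$, and $w_n-w\to0$ in $L^1V^1$.

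**Step 4: the energy inequality.** Differentiate (5) for $v_n$, multiply by $\phi$, and integrate by parts. Since $\|v_n(0)\|\le\|u_0\|$, this gives (7) with $(u_n,v_n)$ in place of $(u,v)$.

On the left, use Fatou's lemma and Step 1. On the right, the term containing $\phi'$ converges by Step 2. The term containing $f$ converges too: $u_n$ is bounded in $L^2V^1$ and tends to $u$ in $L^2L^2$, so it tends to $u$ weakly in $L^2V^1$. This proves (7). ∎

## 4. Proof of Theorem 1

**Existence.** First let $D$ be admissible with $F=\{k\ne0:d(k)>0\}$ finite. Let $\Pi$ be the orthogonal projection of $L^2$ onto the finite-dimensional space of fields in $V^0$ with frequencies in $F$. In that space, Picard iteration gives a local, absolutely continuous solution of
$$y'=\nu\Delta y+\Pi\big(Gf-B(Dy)\big),\qquad y(0)=\Pi Gu_0 .$$
The computation in Lemma 4, now with finite sums, gives (6) for $Dy$ on the interval of existence. Since $D$ is invertible on the range of $\Pi$, the solution stays bounded and extends to $J$. By Lemma 3, $B(Dy)\in L^2L^2$.

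Let $(w,q)$ solve the Stokes problem with force $Gf-B(Dy)$ and initial value $Gu_0$. Then $\Pi w$ and $y$ solve the same linear initial value problem, so $\Pi w=y$. Hence $Dw=Dy$, and $(w,q)$ solves $(M_D)$.

For an arbitrary admissible $D$, apply Proposition 5 to the symbols $d\,\mathbf 1_{\{|k|\le n\}}$. This yields a solution of $(M_D)$, in particular for $D=D_N$.

**Uniqueness.** Let $(w,q)$ and $(\tilde w,\tilde q)$ solve $(M_{D_N})$, and put $z=w-\tilde w$. Test the difference of the equations with $z$. By Lemma 3 and (2),
$$\tfrac d{dt}\|z\|^2\le C(N+1)\big(\|D_Nw\|_{L^3}+\|D_N\tilde w\|_{L^3}\big)\|z\|^2 .$$
The coefficient is bounded in time, and $z(0)=0$. Gronwall's lemma gives $z=0$, and then $q=\tilde q$ by (3).

**Parts (a), (b) and (d).** By (2), Proposition 5 applies to the sequence $D_N$ with limit $D=A$. It gives a subsequence, a solution $(w,q)$ of $(M_A)$, and (a). It gives (b) for $p=1$ and $p=\infty$, hence for every $p$ in between. Here $u=v=Aw$, so (6) and (7) give (d).

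**Part (c).** We use the following standard fact. For $1<r<\infty$, the operators $\partial_i\partial_j\Delta^{-1}$, taken to vanish on constants, are bounded on $L^r(\mathbb T)$, and $(I-\alpha^2\Delta)^{-1}$ is bounded from $L^r(\mathbb T)$ to $W^{2,r}(\mathbb T)$. This is the Mihlin multiplier theorem transferred to the torus [6, §§4.3 and 6.2]. Consequently
$$Q\sigma=-G\sum_{i,j}\partial_i\partial_j\Delta^{-1}\sigma_{ij}$$
defines a bounded linear map from $L^{5/3}L^{5/3}$ to $L^{5/3}W^{2,5/3}$.

Put $u_N=D_Nw_N$. By (3), $q_N=Q(u_N\otimes u_N)$ and $q=Q(u\otimes u)$. Hölder's inequality, Sobolev's inequality and (6) give
$$\int_0^T\!\!\int_{\mathbb T}|u_N|^{10/3}\le\int_0^T\|u_N\|^{4/3}\|u_N\|_{L^6}^2\le CM^{5/3}.$$
So $u_N\otimes u_N$ is bounded in $L^{5/3}L^{5/3}$. It converges to $u\otimes u$ in $L^1L^1$, because $u_N\to u$ in $L^2L^2$. It therefore converges weakly in $L^{5/3}L^{5/3}$. Applying $Q$ proves (c). ∎

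## 5. Two consequences

**The limit is a filtered Leray–Hopf solution.** Applying $A$ to $(M_A)$ shows that $(u,p)=(Aw,Aq)$ solves the Navier–Stokes equations with data $u_0$ and $f$. The Fourier coefficients of $u$ are continuous in time and $\|u(t)\|^2\le M$, so $u$ is weakly continuous in $L^2$. Part (d) with $\phi=1$ is the energy inequality from time $0$, valid for every $t\in J$.

Now let $s<t$ be a Lebesgue point of $\|u\|^2$. In (d), take $\phi$ rising from $0$ to $1$ on $[s,s+\varepsilon]$, with $0\le\phi'\le2/\varepsilon$, and let $\varepsilon\to0$. This gives the strong energy inequality
$$\tfrac12\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\le\tfrac12\|u(s)\|^2+\int_s^t\langle f,u\rangle .$$

**Other filters.** Outside the proof of (c), we used only three properties of the symbol $a$:

- It is even, so the multipliers preserve real fields.
- It satisfies $a\ge1$, which gives (2).
- It satisfies $a(k)\ge c|k|^2$ for some $c>0$, so $G$ gains two derivatives.

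No upper bound on $a$ was needed, because the energy identity was derived mode by mode. Thus existence, uniqueness, (a), (b) and (d) hold for every filter $G$ whose symbol is $1/a$ with such an $a$. This includes the Gaussian filter, $a(k)=e^{\alpha^2|k|^2/24}$, for which convergence as $N\to\infty$ was left open in [5]. As in Theorem 1, the convergence is along a subsequence, and no rate is claimed.

## References

1. L. C. Berselli and R. Lewandowski, *Convergence of approximate deconvolution models to the filtered Navier–Stokes equations*, arXiv:0912.4121 (2009). Theorem numbers refer to this version. An extended version appeared as *Convergence of approximate deconvolution models to the mean Navier–Stokes equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire **29** (2012), 171–198.
2. L. C. Berselli, D. Catania and R. Lewandowski, *Convergence of approximate deconvolution models to the mean magnetohydrodynamics equations: analysis of two models*, arXiv:1206.1483.
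3. L. Bisconti, *On the convergence of an approximate deconvolution model to the 3D mean Boussinesq equations*, arXiv:1310.4524.
4. A. Dunca and Y. Epshteyn, *On the Stolz–Adams deconvolution model for the large-eddy simulation of turbulent flows*, SIAM J. Math. Anal. **37** (2006), 1890–1902.
5. A. Dunca and R. Lewandowski, *Modeling error in approximate deconvolution models*, arXiv:1111.6362.
6. L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
7. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. **4** (1951), 213–231.
8. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. **63** (1934), 193–248.
9. R. Lewandowski, *On Bardina and approximate deconvolution models*, Séminaire Laurent Schwartz, EDP et applications (2011–2012), Exposé 36.
10. I. Stanculescu, *Existence theory of abstract approximate deconvolution models of turbulence*, Ann. Univ. Ferrara **54** (2008), 145–168.
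11. S. Stolz and N. A. Adams, *An approximate deconvolution procedure for large-eddy simulation*, Phys. Fluids **11** (1999), 1699–1701.
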